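\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\AT}{AT}
\let\le\leqslant
\let\ge\geqslant

\title{Square coloring planar graphs of maximum degree four\\ from lists of size twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet, Deschamps, de Meyer and Pierron proved, with the help of a computer, that the square of a planar graph with maximum degree $4$ is $12$-colorable, and asked about the extension to list coloring. We prove that such a square has Alon--Tarsi number at most $12$. In particular it is $12$-choosable, and even $12$-paintable. The previous bound for lists was $14$. The proof uses discharging and needs no computer.
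\end{abstract}

\section{Introduction}

Many coloring results follow the pattern of the Four Color Theorem~\cite{AH}. One shows by discharging that every planar graph contains one of several configurations, and then that none of them occurs in a minimal counterexample. When there are many configurations, part of the work is left to a computer. The second step often renames or exchanges colors, and such an argument breaks down when each vertex has its own list of allowed colors. The statement itself may then fail: some planar graphs cannot be colored from lists of size four~\cite{Voigt}.

\paragraph{Lists and polynomials.}
A graph is \emph{$k$-choosable} if it has a proper coloring from any assignment of lists of size $k$. It is \emph{$k$-paintable} if this remains true in the online version, where the lists are revealed one color at a time. The \emph{Alon--Tarsi number} $\AT(\Gamma)$ of a graph $\Gamma$ is an algebraic parameter, defined in Section~\ref{sec:prelim}, which controls both notions. If $\AT(\Gamma)\le k$, then $\Gamma$ is $k$-choosable by a theorem of Alon and Tarsi~\cite{AT}, and $k$-paintable by a theorem of Schauz~\cite{Schauz}.

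\paragraph{Our results.}
The \emph{square} $G^2$ of a graph $G$ has the same vertices as $G$, two of them being adjacent when their distance in $G$ is $1$ or $2$. Work on squares of planar graphs is guided by the following conjecture.

\begin{conjecture}[Wegner~\cite{Wegner}]\label{conj}
If $G$ is planar with maximum degree $\Delta$, then $\chi(G^2)$ is at most $7$ for $\Delta=3$, at most $\Delta+5$ for $4\le\Delta\le7$, and at most $\lfloor 3\Delta/2\rfloor+1$ for $\Delta\ge8$.
\end{conjecture}

The case $\Delta=3$ was settled by Thomassen~\cite{Thomassen} and by Hartke, Jahanbekam and Thomas~\cite{HJT}, and a recent preprint~\cite{large} treats all sufficiently large $\Delta$. For $\Delta=4$ the conjectured bound is $9$. The best known bound (see~\cite{LXZ}) is $12$, obtained by Bousquet, Deschamps, de Meyer and Pierron~\cite{BDMP}. Their discharging rules come from a linear program, and most of their forty configurations are reduced by a second program.

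That proof permutes colors along short separating cycles, so it does not apply to lists, and its authors leave the list version as their first open question. The list version is not a formal consequence of their theorem, because a square may need more colors from lists than from a fixed palette~\cite{KP}. Cranston, Erman and \v{S}krekovski~\cite{CES} proved that the square of a planar graph with $\Delta\le4$ is $14$-choosable, and $12$-choosable if the girth is at least $5$. To our knowledge, $14$ has remained the best bound without a girth hypothesis. We prove the following.

\begin{theorem}\label{thm:main}
Every planar graph $G$ of maximum degree at most $4$ satisfies $\AT(G^2)\le12$. Consequently, $G^2$ is $12$-choosable and $12$-paintable.
\end{theorem}

This strengthens the main theorem of~\cite{BDMP}, answers the question above, and lowers the list bound from $14$ to $12$. It also gives a proof of $\chi(G^2)\le12$ that can be checked by hand. It does not lower the bound for ordinary coloring, and the case $\Delta=4$ of Conjecture~\ref{conj} remains open.

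\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A \emph{$d$-vertex} is a vertex of degree $d$. In a connected plane graph, the degree of a face is the length of its boundary walk. A \emph{$d$-face} has degree $d$, and a \emph{$d^+$-face} has degree at least $d$.

Let $\Gamma$ be a graph. We treat its vertices as variables and put $\Pi_\Gamma=\prod_{uv\in E(\Gamma)}(u-v)$, which is defined up to sign. Given $f:V(\Gamma)\to\mathbb Z$, we say that $\Gamma$ is \emph{$f$-AT} if $\Pi_\Gamma$ has a monomial, with nonzero coefficient, in which every $v$ has exponent less than $f(v)$. The number $\AT(\Gamma)$ is the least constant $f$ with this property. If $\Gamma'$ is a subgraph of $\Gamma$, then $\Pi_{\Gamma'}$ divides $\Pi_\Gamma$, so $\AT(\Gamma')\le\AT(\Gamma)$.

For $S\subseteq V(\Gamma)$, let $d_S(v)$ be the number of $\Gamma$-neighbors of $v$ in $S$. The \emph{excess} of $v$ is
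\[
e(v)=\deg_\Gamma(v)-12 .
\]
We call $S$ \emph{extendable} if the induced subgraph $\Gamma[S]$ is $f_S$-AT, where $f_S(v)=d_S(v)-e(v)$. In coloring terms, $f_S(v)$ is the number of colors that are sure to remain for $v$ once $\Gamma-S$ is colored. The next two lemmas are standard.

\begin{lemma}\label{lem:ext}
If $S$ is extendable and $\AT(\Gamma-S)\le12$, then $\AT(\Gamma)\le12$.
\end{lemma}

\begin{proof}
The terms of $\Pi_\Gamma$ of highest total degree in the variables of $S$ add up to
\[
\pm\,\Pi_{\Gamma-S}\cdot\Pi_{\Gamma[S]}\cdot\prod_{v\in S}v^{\deg_\Gamma(v)-d_S(v)} .
\]
The first two factors have no variable in common, and $f_S(v)+\deg_\Gamma(v)-d_S(v)=12$. So the two monomials given by the hypotheses yield a monomial of $\Pi_\Gamma$ with all exponents less than $12$.
\end{proof}

A sequence $W=(w_1,\dots,w_k)$ of distinct vertices is \emph{greedy} if $e(w_1)\le0$ and every $w_i$ with $i\ge2$ has more than $e(w_i)$ neighbors among $w_1,\dots,w_{i-1}$. We also write $W$ for its set of vertices.

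\begin{lemma}\label{lem:greedy}
If $W$ is greedy and $e(w_1)<0$, then $W$ is extendable.
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the number of neighbors of $w_i$ among $w_{i+1},\dots,w_k$. The lexicographically leading monomial of $\Pi_{\Gamma[W]}$ is $\prod_i w_i^{\alpha_i}$, and $\alpha_i<f_W(w_i)$ for every $i$.
\end{proof}

\section{Overview of the proof}\label{sec:overview}

Let $\mathcal F$ be the class of planar graphs of maximum degree at most $4$. Suppose that Theorem~\ref{thm:main} fails. Choose a counterexample $G\in\mathcal F$ with as few vertices as possible and, subject to this, with as many edges as possible. Fix a drawing of $G$ in the plane. From now on the notions of Section~\ref{sec:prelim} refer to $\Gamma=G^2$, while degrees and neighbors refer to $G$. Two vertices \emph{see} each other if they are adjacent in $G^2$.

In Section~\ref{sec:lp} we use discharging to find a $5$-face surrounded by many small faces. We do not try to exclude short separating cycles. Instead we discharge inside an innermost one, a common device. In Section~\ref{sec:red} we prove an algebraic criterion for a set to be extendable, and show that it applies around this $5$-face in every case. We first collect some basic properties of $G$.

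\begin{lemma}\label{lem:red}
No extendable set $S$ contains a vertex that has at most two neighbors outside $S$.
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. Delete $v$ and, if it has two nonadjacent neighbors outside $S$, join them. This gives a graph $G'\in\mathcal F$ with fewer vertices, whose square contains $G^2-S$. Hence $\AT(G^2-S)\le12$, and Lemma~\ref{lem:ext} gives a contradiction.
\end{proof}

The graph $G$ is connected, as $\Pi_{G^2}$ factors over the components. A vertex of degree at most $2$ has negative excess, so $G$ has minimum degree at least $3$ by Lemmas~\ref{lem:greedy} and~\ref{lem:red}. It follows that every face of degree at most $5$ is bounded by a cycle.

Let $m_3(v)$ and $m_4(v)$ be the numbers of $3$-faces and $4$-faces at $v$, and put $s(v)=2m_3(v)+m_4(v)$. Let $n(v)$ be the number of neighbors of $v$ of degree $3$. Then
\begin{equation}\label{eq:exc}
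e(v)\le 4(\deg v-3)-s(v)-n(v).
\end{equation}
Indeed, $4\deg v-n(v)$ paths of length $1$ or $2$ start at $v$. Each $3$-face at $v$ carries two such paths of length $2$ that end at neighbors of $v$. Each $4$-face at $v$ carries two with the same end. All these paths are distinct because $G$ has no $2$-vertex. So we can discard $s(v)$ paths without losing an endpoint, which proves~\eqref{eq:exc}.

The reductions in parts (b) and (c) below are essentially those of~\cite{BDMP}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(a)]
\item No face is incident with two distinct $3$-vertices.
\item A $3$-vertex lies on no $3$-face and on at most one $4$-face.
\item Every $4$-vertex $v$ satisfies $s(v)\le4$.
\item If $v$ is adjacent to a $3$-vertex $u$, then $s(v)\le3$. If moreover $u$ lies on a $4$-face, then $s(v)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two adjacent $3$-vertices have negative excess and form a greedy sequence, contrary to Lemmas~\ref{lem:greedy} and~\ref{lem:red}. If two nonadjacent $3$-vertices lie on a face, then joining them gives a counterexample with more edges.

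A vertex $v$ that violates (b) or (c) has negative excess, so $\{v\}$ is extendable. By Lemma~\ref{lem:ext} and minimality, it is enough to add edges to $G-v$, staying in $\mathcal F$, so that the neighbors of $v$ are pairwise at distance at most $2$. Edges already present are not added again.

(b) Let $a,b,c$ be the neighbors of $v$. If $vab$ is a $3$-face, add $ac$. If $avb$ and $bvc$ both lie on $4$-faces, again add $ac$.

(c) If $s(v)\ge5$, then some $3$-face at $v$ is opposite to a face of degree at most $4$. Name the neighbors $a,b,c,d$ in cyclic order, so that this $3$-face is $vab$. Add $bc$ and $da$. The opposite face keeps $c$ and $d$ at distance at most $2$.

(d) By (a), $v$ is a $4$-vertex. If $s(v)=4$, then $e(v)<0$ and $e(u)\le0$, so $(v,u)$ is greedy. If $s(v)=3$ and $u$ lies on a $4$-face, then $e(u)<0$ and $e(v)\le0$, so $(u,v)$ is greedy. Both contradict Lemmas~\ref{lem:greedy} and~\ref{lem:red}.
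\end{proof}

\section{Unavoidable set of configurations}\label{sec:lp}

\subsection{Choosing a region}

Call a cycle \emph{bad} if it is induced, has length at most $5$, and has a vertex in its interior. If $G$ has a bad cycle, let $C_0$ be one whose interior is minimal under inclusion. The vertices and faces in the interior of $C_0$ are called \emph{inner}, and $G_0$ is the subgraph formed by $C_0$ and its interior. If $G$ has no bad cycle, then all vertices and faces are inner and $G_0=G$. In both cases $G_0$ is a connected induced subgraph of $G$.

\paragraph{Initial charges.}
Each inner vertex $v$ gets charge $8(\deg v-3)$, and each inner face $F$ gets charge $4(\deg F-6)$. If $C_0$ exists, then each edge joining $C_0$ to an inner vertex gets charge $8$.

The total charge is negative. Indeed, Euler's formula for $G_0$ reads
\[
\sum_{v}8(\deg_{G_0}v-3)+\sum_{F}4(\deg_{G_0}F-6)=-48,
\]
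which settles the case without $C_0$. Otherwise, let $C_0$ have length $\ell$ and let $k$ edges join it to inner vertices. The vertices of $C_0$ contribute $8k-8\ell$ to the left-hand side, and the outer face of $G_0$ contributes $4\ell-24$. So the total charge is
\[
-48-(8k-8\ell)-(4\ell-24)+8k=4\ell-24<0 .
\]

\subsection{Discharging}

We apply the following rules, counting incidences with multiplicity. Up to scaling, the charges of vertices and faces and rule \textbf{R1} are as in~\cite{CES}.

\begin{itemize}
\item[\textbf{R0}] Each edge joining $C_0$ to an inner vertex gives $4$ to the face on each of its sides.
\item[\textbf{R1}] Each inner $4$-vertex gives $4$ to each incident $3$-face and $2$ to each incident $4$-face.
\item[\textbf{R2}] Each inner $4$-vertex $v$ gives to each incident $5^+$-face $F$ the amount
\[
\begin{cases}
2&\text{if $m_3(v)=0$,}\\
2&\text{if $m_3(v)=1$, $m_4(v)=0$ and $F$ is opposite to the $3$-face at $v$,}\\
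0&\text{if $s(v)=4$,}\\
1&\text{otherwise.}
\end{cases}
\]
\item[\textbf{R3}] Let $uv$ be an edge of a $4$-face $Q$, where $u$ is a $3$-vertex and $v$ is inner. Then $v$ gives $1$ more to $Q$, and $1$ less to the face on the other side of $uv$.
\end{itemize}

In \textbf{R3}, the other face is a $5^+$-face by Lemma~\ref{lem:basic}(b), and $m_3(v)=0$ by Lemma~\ref{lem:basic}(d). So each amount lowered by \textbf{R3} starts at $2$. It is lowered at most twice, and hence stays nonnegative.

A $5$-face is \emph{deficient} if all its vertices are inner, none of them is a $3$-vertex lying on a $4$-face, and it receives at most $3$ by \textbf{R2}.

\begin{theorem}\label{thm:unavoid}
The graph $G$ has a deficient $5$-face.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(c), an inner $4$-vertex gives away $2+2+2+2$, $4+2+1+1$, $4+2+2+0$ or $4+4+0+0$ by \textbf{R1} and \textbf{R2}. Rule \textbf{R3} does not change the sum. So all vertices and edges end with charge $0$, and some inner face $P$ ends with negative charge. Its degree is at most $5$.

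Suppose that $P$ has a vertex on $C_0$. Since $C_0$ is induced and encloses a vertex, $P$ also has an inner vertex, so it receives at least $8$ by \textbf{R0}. If $P$ is a $3$-face, then that inner vertex has degree $4$ and gives it $4$ more. Thus $P$ ends with nonnegative charge, a contradiction. So all vertices of $P$ are inner.

A $3$-face with only inner vertices receives $12$. A $4$-face with only inner vertices receives $2+2+2+2$, or $3+2+3$ if it has a $3$-vertex. Hence $P$ is a $5$-face $v_1v_2v_3v_4v_5$ that receives at most $3$. If it has no $3$-vertex lying on a $4$-face, then \textbf{R3} does not affect it, and it is deficient.

Otherwise we may assume that $v_1$ is a $3$-vertex and that $v_1v_2$ lies on a $4$-face. The other four vertices have degree $4$. We have $e(v_1)<0$ and $e(v_2)\le2$. The vertex $v_2$ gives $1$ to $P$, and $v_5$ gives at least $1$ by Lemma~\ref{lem:basic}(d). Note that a $4$-vertex giving $0$ has excess at most $0$.

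If $v_5$ gives $1$, then it lies on a $3$-face, so $e(v_5)\le1$. Some $p\in\{v_3,v_4\}$ gives $0$, and $(v_1,p,v_5)$ is greedy. If $v_5$ gives $2$, then $v_3$ and $v_4$ both give $0$, and $(v_1,v_3,v_4,v_2)$ is greedy. Each sequence contains $v_1$ and one of its neighbors, contrary to Lemmas~\ref{lem:greedy} and~\ref{lem:red}.
\end{proof}

\section{Reducing configurations}\label{sec:red}

Fix a deficient $5$-face $P=v_1v_2v_3v_4v_5$, with indices taken modulo $5$. We will find an extendable set around $P$ that contradicts Lemma~\ref{lem:red}. Section~\ref{sec:crit} gives the criterion, Section~\ref{sec:sep} determines which nearby vertices see which vertices of $P$, and Section~\ref{sec:cases} goes through the cases.

\subsection{An algebraic criterion}\label{sec:crit}

A familiar way to save a color at a vertex $w$ uses two nonadjacent vertices $x,y$, both adjacent to $w$, whose list sizes add up to more than that of $w$. Either $x$ and $y$ can be colored alike, or one of them can take a color missing from the list of $w$ (see for instance~\cite{CK,BDMP}). Cranston and Rabern~\cite{CR} replaced arguments of this kind by Alon--Tarsi computations for particular subgraphs of squares. The next lemma does so for an arbitrary greedy sequence.

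\begin{lemma}\label{lem:pair}
Let $W$ be a greedy sequence with first vertex $w$, and put $r=1+d_W(w)$. Let $x,y\notin W$ be distinct vertices that see $w$ but do not see each other. Suppose that $d_W(x)>e(x)$, that $d_W(y)>e(y)$, and that
\begin{equation}\label{eq:gain}
d_W(x)+d_W(y)-r\ \ge\ e(x)+e(y)+2 .
\end{equation}
Then $S=W\cup\{x,y\}$ is extendable.
\end{lemma}

\begin{proof}
Write $W=(w_1,\dots,w_k)$ and $f=f_S$. The hypotheses say that $f(x),f(y)\ge1$ and $f(x)+f(y)-2\ge r$. Let $\alpha_i$ be the number of vertices of $\{w_{i+1},\dots,w_k,x,y\}$ seen by $w_i$. Since $W$ is greedy, $\alpha_i<f(w_i)$ for $i\ge2$, and $\alpha_1=r+1\le f(w)$.

As $x$ does not see $y$, the lexicographically leading monomial of $\Pi_{\Gamma[S]}$ is $\prod_i w_i^{\alpha_i}$. We choose the sign so that its coefficient is $1$. Let $R\in\mathbb Z[w,x,y]$ be the coefficient of $\prod_{i\ge2}w_i^{\alpha_i}$ in $\Pi_{\Gamma[S]}$. Then $R$ is homogeneous of degree $r+1$ and contains $w^{r+1}$ with coefficient $1$. It is divisible by $(w-x)(w-y)$, because this factor of $\Pi_{\Gamma[S]}$ does not involve $w_2,\dots,w_k$.

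Let $J$ be the ideal of $\mathbb Z[x,y]$ generated by $x^{f(x)}$ and $y^{f(y)}$. Suppose that $R-w^{r+1}$, viewed as a polynomial in $w$, has all its coefficients in $J$. Then so does its remainder modulo the monic polynomial $(w-x)(w-y)$. The remainder of $R$ is zero, and the remainder of $w^{r+1}$ is
\[
h_r\,w-xy\,h_{r-1},\qquad\text{where } h_r=\sum_{i+j=r}x^iy^j .
\]
So $h_r\in J$. This is false, since we can write $r=i+j$ with $0\le i<f(x)$ and $0\le j<f(y)$.

Hence $R-w^{r+1}$ has a monomial $w^cx^iy^j$ with $i<f(x)$ and $j<f(y)$. Here $c\le r<f(w)$. Multiplying it by $\prod_{l\ge2}w_l^{\alpha_l}$ gives the required monomial of $\Pi_{\Gamma[S]}$.
\end{proof}

The left-hand side of~\eqref{eq:gain} is a sum over the vertices $u\in W$. We count $1$ if $u$ sees $x$, count $1$ if $u$ sees $y$, and subtract $1$ if $u$ is $w$ or sees $w$. Call $u$ \emph{useful} if it sees both $x$ and $y$, or if it sees $y$ and is at distance at least $3$ from $w$. Then~\eqref{eq:gain} holds whenever every vertex of $W$ sees $x$ or $y$ and at least $e(x)+e(y)+2$ of them are useful.

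\subsection{Separating cycles}\label{sec:sep}

\begin{lemma}\label{lem:empty}
Let $C$ be a cycle of $G_0$ of length at most $5$, with at most two vertices that are not inner. Then $C$ has no vertex in its interior.
\end{lemma}

\begin{proof}
Suppose that $C$ encloses a vertex $z$. Take a shortest cycle $C'$ that encloses $z$ and satisfies $V(C')\subseteq V(C)$. A chord of $C'$, on either side, would split it into two shorter cycles, one of which encloses $z$. So $C'$ is induced, and hence bad. It lies in $G_0$, so $C'=C_0$ by the choice of $C_0$. But $C_0$ has at least three vertices, none of them inner.
\end{proof}

\begin{lemma}\label{lem:dist}
The following hold, together with all their images under the symmetries of $P$.
\begin{enumerate}[(a)]
\item The boundary of $P$ is the only cycle of length at most $5$ containing the path $v_1v_2v_3$.
\item If $x\notin\{v_2,v_5\}$ is a neighbor of $v_1$ and $v_1v_2x$ is not a $3$-face, then $x$ is at distance at least $3$ from $v_3$.
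\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C$ be such a cycle. Its other vertices are adjacent to $v_1$ or $v_3$, so $C$ lies in $G_0$. By Lemma~\ref{lem:empty} it encloses no vertex. If $P$ lies inside $C$, then $C$ must therefore be the boundary of $P$. Otherwise, the remaining edges at $v_2$ are chords drawn inside $C$. If $v_2$ has degree $3$, then its chord cuts off a $3$-face at $v_2$. If $v_2$ has degree $4$, then its two chords give three $3$-faces at $v_2$. Both contradict Lemma~\ref{lem:basic}.

(b) By (a), $x$ is neither equal nor adjacent to $v_3$, and the only possible common neighbor of $x$ and $v_3$ is $v_2$. If $x$ were adjacent to $v_2$, then $v_1v_2x$ would be a $3$-face by Lemma~\ref{lem:empty}.
\end{proof}

We call the edge $v_iv_{i+1}$ a \emph{$3$-edge}, a \emph{$4$-edge} or a \emph{long edge} according as the face across it from $P$ has degree $3$, $4$ or more. For a $3$-edge $v_iv_{i+1}$, the third vertex $t_i$ of that face is its \emph{tip}. If $v_i$ has degree $4$, let $a_i$ and $b_i$ be its two other neighbors, with $a_i$ on the face across $v_{i-1}v_i$ and $b_i$ on the face across $v_iv_{i+1}$. The face between $v_ia_i$ and $v_ib_i$ is the \emph{corner face} of $v_i$.

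By Lemmas~\ref{lem:empty} and~\ref{lem:dist}, the vertices $a_i,b_i$ are not on $P$ and are all distinct, except that $b_i=t_i=a_{i+1}$ at each $3$-edge. Moreover:
\begin{itemize}
\item a tip $t_i$ sees every vertex of $P$ except its \emph{opposite} vertex $v_{i+3}$;
\item if $a_i$ or $b_i$ is not a tip, then it sees $v_{i-1},v_i,v_{i+1}$ and no other vertex of $P$.
\end{itemize}
We also use that $a_i$ sees $b_i$, that they are adjacent if the corner face of $v_i$ is a $3$-face, and that $b_i$ is adjacent to $a_{i+1}$ at a $4$-edge. It does no harm if further pairs of vertices outside $P$ see each other.

\subsection{Deficient faces}\label{sec:cases}

By \textbf{R2}, the amount that a vertex of $P$ gives to $P$ is as follows.
\begin{center}
\begin{tabular}{clc}
type & description & amount\\\hline
B & on two $3$-edges & $0$\\
Y & on a $3$-edge and a $4$-edge, with a corner $4$-face & $0$\\
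D & on a $3$-edge and a long edge, with a corner $3$-face & $0$\\
 & any other vertex on a $3$-edge & $1$\\\hline
X & on two $4$-edges, with a corner $3$-face & $0$\\
Z & a $3$-vertex (both its edges on $P$ are long) & $0$\\
H & on a $4$-edge and a long edge, with a corner $3$-face & $1$\\
 & any other vertex on no $3$-edge & $2$
\end{tabular}
\end{center}
The five amounts add up to at most $3$. A vertex of $P$ is \emph{poor} if it gives $0$, and \emph{weak} if it has type X, Z or H. By Lemma~\ref{lem:basic}(a) and (d), a vertex of type Z has no poor neighbor on $P$.

All the bounds on excesses used below are instances of~\eqref{eq:exc}. The following occur often.
\begin{itemize}
\item A poor vertex has excess at most $0$, and a weak vertex has excess at most $1$.
\item A vertex on a $3$-face, or on two $4$-faces, has excess at most $2$.
\item A vertex on a $3$-face has excess at most $1$ if it also lies on a $4$-face or has a neighbor of degree $3$. This applies to an end of a $3$-edge that is adjacent on $P$ to a vertex of type X or Z.
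\item A tip has excess at most $1$ if one end of its edge has type Y or D, and at most $0$ if both do.
\end{itemize}

Table~\ref{tab} lists the triples $(x,y,W)$ that we use. A superscript $j$ on a vertex is an upper bound on its excess, valid whenever the row is invoked. Using Section~\ref{sec:sep}, one reads off the following in each row.
\begin{enumerate}[(i)]
\item The first vertex $w$ of $W$ has superscript $0$, and every later vertex with superscript $j$ sees at least $j+1$ earlier ones. So $W$ is greedy.
\item The vertices $x$ and $y$ see $w$ and do not see each other. Each of them sees more vertices of $W$ than its superscript.
\item A vertex of $W$ in brackets sees $x$ or $y$. Every other vertex of $W$ is useful: it sees both $x$ and $y$, or it is the tip opposite to $w$.
\item The number of vertices of $W$ not in brackets is $2$ plus the superscripts of $x$ and $y$.
\item The set $W\cup\{x,y\}$ contains a vertex together with two of its neighbors.
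\end{enumerate}
Thus, whenever a row applies, Lemmas~\ref{lem:pair} and~\ref{lem:red} give a contradiction.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|l}
row & $x$ & $y$ & $W$\\\hline
1a & $t_2^2$ & $v_5^2$ & $v_2^0,\ v_3^0,\ v_4^1,\ v_1^2,\ t_1^2,\ t_3^2$\\
1b & $t_1^1$ & $v_4^2$ & $v_1^0,\ v_2^0,\ v_3^0,\ t_2^2,\ t_3^2$\\\hline
2a & $t_2^2$ & $v_5^2$ & $v_2^0,\ v_1^0,\ t_1^1,\ v_3^2,\ v_4^2,\ t_4^2$\\
2b & $t_2^2$ & $v_5^2$ & $v_2^0,\ v_4^0,\ v_3^1,\ v_1^2,\ t_1^2,\ t_4^2$\\
2c & $t_2^2$ & $v_5^2$ & $v_2^0,\ v_4^0,\ t_4^0,\ v_3^2,\ v_1^2,\ t_1^2$\\\hline
3a & $t_2^2$ & $v_5^1$ & $v_2^0,\ v_1^0,\ v_4^1,\ v_3^2,\ t_1^2$\\
3b & $t_2^2$ & $v_5^1$ & $v_2^0,\ v_4^0,\ v_3^1,\ v_1^2,\ t_1^2$\\
3c & $t_2^1$ & $v_5^1$ & $v_2^0,\ v_1^0,\ v_3^0,\ t_1^1$\\
3d & $t_2^2$ & $v_5^0$ & $v_2^0,\ v_1^0,\ t_1^1,\ v_3^2$\\
3e & $t_2^2$ & $v_5^0$ & $v_2^0,\ v_3^0,\ v_1^1,\ t_1^2$\\\hline
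4a & $t_1^0$ & $v_4^0$ & $v_1^0,\ v_2^0$\\
4b & $t_1^0$ & $v_4^2$ & $v_1^0,\ v_2^0,\ v_3^0,\ t_3^1$\\
4c & $t_1^0$ & $v_4^2$ & $v_1^0,\ v_2^0,\ v_5^1,\ v_3^2$\\
4d & $a_5^1$ & $v_3^2$ & $v_4^0,\ v_5^0,\ [t_3^1],\ b_4^2,\ v_1^1,\ [v_2^2],\ t_1^2$\\
4e & $a_5^1$ & $v_3^2$ & $v_4^0,\ v_1^0,\ v_5^1,\ [t_3^1],\ b_4^2,\ t_1^1$\\
4f & $a_5^1$ & $v_3^2$ & $v_4^0,\ [v_2^0],\ v_5^1,\ v_1^2,\ [t_3^1],\ b_4^2,\ t_1^1$\\
4g & $t_1^1$ & $v_4^1$ & $v_2^0,\ v_5^0,\ v_1^1,\ v_3^2$\\
4h & $t_1^1$ & $v_4^1$ & $p^0,\ v_3^0,\ v_5^1,\ q^2$, where $\{p,q\}=\{v_1,v_2\}$\\\hline
5a & $b_1^1$ & $v_3^1$ & $v_1^0,\ v_2^0,\ a_2^1,\ b_2^1$\\
5b & $a_3^1$ & $v_1^1$ & $v_2^0,\ v_3^0,\ [t_1^1],\ b_2^2,\ [v_5^1],\ [b_3^1],\ v_4^3$\\
5c & $t_1^0$ & $v_4^1$ & $v_1^0,\ v_2^0,\ v_3^1$\\
5d & $t_1^2$ & $v_4^0$ & $v_3^0,\ v_5^0,\ v_2^1,\ v_1^2$\\
5e & $a_4^1$ & $v_2^2$ & $v_4^0,\ [v_1^0],\ v_3^1,\ v_5^1,\ b_3^1,\ a_3^2$
\end{tabular}
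\caption{Triples for Lemma~\ref{lem:pair}. Superscripts are upper bounds on the excess.}\label{tab}
\end{table}

\begin{lemma}\label{lem:cases}
After a symmetry of $P$, some row of Table~\ref{tab} applies.
\end{lemma}

\begin{proof}
We distinguish cases according to the set of $3$-edges.

\medskip\noindent\textbf{Case 1.} There are three consecutive $3$-edges, say $v_1v_2$, $v_2v_3$ and $v_3v_4$.

Both $v_2$ and $v_3$ are poor. Suppose that $v_5$ gives at most $1$. Then $v_5$ is on a $3$-edge or is weak, so $e(v_5)\le2$ and one of $v_1,v_4$ has excess at most $1$. By symmetry it is $v_4$, and row 1a applies. If $v_5$ gives $2$, then one of $v_1,v_4$ is poor, say $v_1$. It has type Y or D, and row 1b applies.

\medskip\noindent\textbf{Case 2.} The $3$-edges are $v_1v_2$, $v_2v_3$ and $v_4v_5$.

Some vertex other than $v_2$ is poor, and by symmetry it is $v_1$ or $v_4$. If $v_1$ is poor, use row 2a. If $v_4$ has type Y, then $v_3v_4$ is a $4$-edge, and we use row 2b. If $v_4$ has type D, then $t_4$ lies on two $3$-faces, and we use row 2c.

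\medskip\noindent\textbf{Case 3.} The $3$-edges are $v_1v_2$ and $v_2v_3$.

Suppose first that $v_4$ and $v_5$ are both weak. As in Case 2, we may assume that $v_1$ or $v_4$ is poor, and we use row 3a or 3b respectively.

Otherwise we may assume that $v_4$ gives $2$. Then $v_5$ is weak and two of $v_1,v_3,v_5$ are poor. Use row 3c if these are $v_1,v_3$, row 3d if they are $v_1,v_5$, and row 3e if they are $v_3,v_5$.

\medskip\noindent\textbf{Case 4.} The $3$-edges are $v_1v_2$ and $v_3v_4$.

Suppose that both ends of a $3$-edge are poor, say $v_1$ and $v_2$. Then $v_4$ is poor, or $v_3$ is poor, or $v_5$ is weak. Use row 4a, 4b or 4c respectively. So we may assume that each $3$-edge has an end that gives $1$. Then $v_5$ is weak.

Suppose that $v_1$ or $v_4$ has type Y, say $v_4$. Then $v_5$ has type X or H. So $a_5$ lies on a $3$-face and a $4$-face, while $b_4$ lies on two $4$-faces. Since $v_3$ gives $1$, one of $v_5,v_1,v_2$ is poor. Use row 4d, 4e or 4f respectively.

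Now neither $v_1$ nor $v_4$ has type Y. If $v_5$ has type X or Z, then $v_1$ and $v_4$ are not poor and have excess at most $1$. One of $v_2,v_3$ is poor, say $v_2$, and row 4g applies. If $v_5$ has type H, then each $3$-edge has a poor end. By symmetry $v_4v_5$ is a $4$-edge, so $v_4$ is not poor and $e(v_4)\le1$. Hence $v_3$ is poor, and row 4h applies, with $p$ the poor end of $v_1v_2$.

\medskip\noindent\textbf{Case 5.} There is at most one $3$-edge.

Suppose that two consecutive vertices have type X, say $v_1$ and $v_2$. One of $v_3,v_5$ gives at most $1$, say $v_3$. Being on a $4$-edge, $v_3$ does not have type Z, so it lies on a $3$-face and $e(v_3)\le1$. Row 5a applies. We may therefore assume that no two consecutive vertices have types in $\{\mathrm X,\mathrm Z\}$.

If there is no $3$-edge, then at most two vertices are poor. So exactly two are poor and the other three have type H. A vertex of type H is on exactly one $4$-edge, and a vertex of type X or Z is on an even number of them. Thus the $4$-edges have an odd number of ends in total, which is impossible.

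So let $v_1v_2$ be the only $3$-edge. We consider the amount given by $v_4$.
\begin{itemize}
\item \emph{The vertex $v_4$ gives $2$.} The other four vertices give at most $1$ in total, so by symmetry $v_2$ and $v_3$ are poor. Then $v_3$ has type X and $v_2$ has type Y. Also, $v_5$ is weak and one of $v_1,v_5$ is poor, so $e(v_1)\le1$. Since $v_4$ lies on a $4$-face, $e(v_4)\le3$. Row 5b applies.

\item \emph{The vertex $v_4$ gives $1$, so it has type H.} If $v_1$ and $v_2$ are both poor, then one of $v_3,v_5$ is weak, say $v_3$, and row 5c applies. If exactly one of $v_1,v_2$ is poor, then $v_3$ and $v_5$ are weak and one of them is poor, say $v_3$, so row 4h applies. If neither is poor, then $v_3$ and $v_5$ are poor. The long edge at $v_4$ then leads to a vertex of type Z, so $e(v_4)\le0$, and row 5d applies.

\item \emph{The vertex $v_4$ is poor.} Then $v_3$ and $v_5$ are not poor, so one of $v_1,v_2$ is poor, say $v_1$. If $v_2$ is poor as well, use row 4a. Otherwise $v_3$ and $v_5$ have type H. If $v_4$ has type Z, then $e(v_3),e(v_5)\le0$ and $v_2v_3$ is a $4$-edge, so row 5d applies. If $v_4$ has type X, then row 5e applies.\qedhere
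\end{itemize}
\end{proof}

By Lemma~\ref{lem:cases}, the graph $G$ has no deficient $5$-face. This contradicts Theorem~\ref{thm:unavoid} and proves that $\AT(G^2)\le12$ for every $G\in\mathcal F$. The statements on choosability and paintability follow from~\cite{AT,Schauz}, which completes the proof of Theorem~\ref{thm:main}.

\section{Further work}

The main open problem is still to go below $12$, even for ordinary coloring, and eventually to reach the bound $9$ of Conjecture~\ref{conj}. We were not able to do so. With $11$ colors every excess grows by one, so the first vertex of a sequence would typically have to save two colors, while Lemma~\ref{lem:pair} saves only one. A version of that lemma with several savings would be a natural next tool. It would probably have to be applied to many larger configurations, and the automatic search of~\cite{BDMP} could help to find them.

We also do not know whether the bound $12$ holds for correspondence coloring, which is not controlled by the Alon--Tarsi number.

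\end{document}
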